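\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\title{Hyperspaces of arcs and pseudo-arcs in $\mathbb R^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{tw}{Theorem}[section]
\newtheorem{lm}[tw]{Lemma}
\newtheorem{prop}[tw]{Proposition}
\newtheorem{fact}[tw]{Fact}
\theoremstyle{remark}
\newtheorem{question}{Question}

\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\rho}{\varrho}
\newcommand{\loe}{\leqslant}
\newcommand{\goe}{\geqslant}
\newcommand{\subs}{\subseteq}
\newcommand{\R}{\mathbb R}
\newcommand{\Rn}{\mathbb R^n}
\newcommand{\Ball}{\mathbb B}
\newcommand{\Ef}{\mathcal F}
\newcommand{\Yu}{\mathcal U}
\newcommand{\Zet}{\mathcal Z}
\newcommand{\Emm}{\mathfrak M}
\newcommand{\cz}{\mathbf c_0}
\newcommand{\Q}{\operatorname{Q}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
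\newcommand{\wid}{\operatorname{wid}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\bal}{\operatorname{B}}
\newcommand{\clbal}{\overline{\bal}}
\newcommand{\Con}{\operatorname{C}}
\newcommand{\Ho}{\operatorname{H}(\Rn)}
\newcommand{\Tree}{\operatorname{Tree}}
\newcommand{\Ch}{\operatorname{Ch}}
\newcommand{\Psa}{\operatorname{Psa}}
\newcommand{\Arc}{\operatorname{Arc}}
\newcommand{\Den}{\operatorname{Den}}

\begin{document}

\begin{abstract}
Let $U$ be a nonempty open subset of $\Rn$, $n\goe2$. We prove that, with the Hausdorff metric, the hyperspace of pseudo-arcs in $U$ is homeomorphic to $U\times\ell_2$, and the hyperspace of arcs in $U$ is homeomorphic to $U\times\Sigma^\omega$, where $\Sigma$ is the pseudo-boundary of the Hilbert cube. This solves Nadler's problem of identifying these two hyperspaces of $\Rn$; the case $n=2$ is due to Cauty. The hyperspaces of chainable continua, of tree-like continua and of dendrites are identified as well. The proof uses an approximate selection theorem for maps with tree-like values and a domain of arbitrary dimension. That theorem also shows that a cell-like map of compacta whose fibers have dimension at most one does not raise dimension and carries an ANR onto an ANR.
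\end{abstract}

\maketitle

\section*{Introduction}

This paper is concerned with spaces whose points are continua of a prescribed kind. For a metric space $X$, let $\Con(X)$ be the hyperspace of all nonempty compact connected subsets of $X$, with the Hausdorff metric $d_H$. Throughout, $n\goe2$ is an integer and $U$ is a nonempty open subset of $\Rn$.

The full hyperspace is well understood. By Curtis and Schori \cite{CS}, $\Con([0,1]^n)$ is homeomorphic to ($\approx$) the Hilbert cube $\Q=[-1,1]^\omega$, and by Curtis \cite{Cu}, $\Con(\Rn)$ is $\Q$ with one point removed. Bing \cite{Bing} proved that the pseudo-arcs form a dense $G_\delta$ set in $\Con(\Rn)$. In his book of 1978, Nadler \cite[Chapter XIX]{N1} asked for the topological properties, and for a characterization, of the hyperspaces of arcs, of pseudo-arcs and of simple closed curves in $\Rn$; see also the account in \cite{KO}.

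For arcs and pseudo-arcs, the two-dimensional case was settled by Cauty. He showed that the pseudo-arcs of a surface $M$ form a copy of $M\times\ell_2$ \cite{C1}, and that its arcs form a copy of $M\times\Sigma^\omega$ \cite{C2}, where $\Sigma=\Q\setminus(-1,1)^\omega$. For $n\goe3$, Gladdines and van Mill \cite{GvM} identified the larger space of all Peano continua in $\Rn$ with $\Sigma^\omega$. More recently, Krupski and Omiljanowski \cite{KO} proved local contractibility for planar simple closed curves and for tame knots. To our knowledge, for $n\goe3$ it was not known even whether the arcs or the pseudo-arcs in $\Rn$ form an absolute neighborhood retract (ANR).

Our purpose is to determine these two spaces in every dimension. We treat five subspaces of $\Con(U)$:
\begin{itemize}
\item $\Tree(U)$ --- the tree-like continua, including singletons;
\item $\Ch(U)$ --- the chainable continua, including singletons;
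\item $\Psa(U)$ --- the pseudo-arcs;
\item $\Arc(U)$ --- the arcs;
\item $\Den(U)$ --- the nondegenerate dendrites.
\end{itemize}
The main result (Theorem \ref{main}) is that
\begin{gather*}
\Psa(U)\approx\Ch(U)\approx\Tree(U)\approx U\times\ell_2,\\
\Arc(U)\approx\Den(U)\approx U\times\Sigma^\omega.
\end{gather*}
In particular, $\Psa(\Rn)\approx\ell_2$ and $\Arc(\Rn)\approx\Sigma^\omega$. We also show that the copies in $U$ of any one tree-like continuum $P\subs\Rn$ form an ANR with the homotopy type of $U$. Simple closed curves are not covered by our method.

We recognize the topological types by an idea of Kubi\'s and Sakai \cite{KS}. They deform a closed set into one of a simple kind and attach to it a small scaled set, here called a \emph{tag}, from which a parameter can be read back. In this way approximations become injective \cite[Lemma 5.5]{KS}, or acquire discrete images \cite[Theorem 6.2]{KS}. Their subspaces of compact sets are homotopy dense in a known $\Q$-manifold. Ours are not homotopy dense in $\Con(\Rn)$, since otherwise $\Tree(U)$ would be contractible for every connected $U$. So we must first prove the ANR property and find a place for the tag. We do both by approximating all tree-like continua, continuously, by parametrized $n$-cells (\S\ref{cells}).

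The essential step is to choose continuously a point near each continuum (\S\ref{selections}). For cell-like continua this is classical when the parameter space is finite-dimensional. Without that assumption it fails for upper semicontinuous families, because cell-like maps can raise dimension \cite{Dr,DW}. We show that no assumption is needed when the continua are one-dimensional. As a by-product, cell-like maps of compacta with at most one-dimensional fibers do not raise dimension and preserve ANR's (Theorem \ref{celllike}). We have not found this in the literature. The closest result known to us is that of Kozlowski and Walsh \cite{KW}, who proved that cell-like maps on $3$-manifolds do not raise dimension.

\section{Preliminaries}

Maps are continuous, $\omega=\{0,1,\dots\}$, and $f[A]$ is the image of $A$. We write $\bal(A,r)$ and $\clbal(A,r)$ for the open and closed $r$-neighborhoods of $A$. The distance to the empty set is $\infty$. The closed unit ball of $\Rn$ is $\Ball$, and $e_1,e_2$ are the first two basic vectors. The group $\Ho$ of homeomorphisms of $\Rn$ carries the compact-open topology, so $h[K]$ depends continuously on $h\in\Ho$ and on the compact set $K$.

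Suppose that a condition on pairs $(x,t)$ holds for all small $t>0$, locally uniformly in a point $x$ of a metrizable space. Then a partition of unity gives a positive map $t(x)$ such that the condition holds for $0<t\loe t(x)$. We use this, and its analogue for large $t$, without further comment.

A continuum $K$ in a normed space $E$ is \emph{tree-like} if, for every $\eps>0$, it is covered by finitely many open subsets of $E$ of diameter $<\eps$ whose nerve is a tree. If the nerves can be taken to be paths, then $K$ is \emph{chainable}. Both properties are topological and pass to subcontinua. A circle is not tree-like. The \emph{width} $\wid S$ of a compact set $S\subs E$ is the infimum of all $\eps$ such that $S$ is covered by finitely many open sets of diameter $\loe\eps$, no three of which have a common point. It is monotone in $S$.

\begin{fact}\label{nbhd}
Let $K\subs E$ be a tree-like continuum and $\eps>0$. Then $K$ has an open neighborhood $V\subs\bal(K,\eps)$ which is contractible in $\bal(K,\eps)$ and all of whose compact subsets have width $\loe\eps$.
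\end{fact}

A proof is recalled in the Appendix. Next, let $\Zet_{k,m}$ be the closed subset of $\Con(U)$ consisting of the unions of at most $m$ continua of diameter $\loe2^{-k}$. By Sierpi\'nski's criterion, the locally connected continua form the set $\bigcap_k\bigcup_m\Zet_{k,m}$. Arcs and dendrites are the nondegenerate locally connected members of $\Ch(U)$ and of $\Tree(U)$, respectively; see \cite{N2}. Together with the definitions and with \cite{Bing}, this gives:

\begin{fact}\label{borel}
The sets $\Tree(U)$, $\Ch(U)$ and $\Psa(U)$ are $G_\delta$ in the Polish space $\Con(U)$. The sets $\Arc(U)$ and $\Den(U)$ are $F_{\sigma\delta}$ in it.
\end{fact}

We turn to infinite-dimensional topology, for which our general reference is \cite{BRZ}. In the rest of this section all spaces are separable and metric. A map $f\colon Y\to X$ is \emph{approximated} by maps of some kind if, for every map $\alpha\colon X\to(0,1)$, there is a map $g$ of that kind with $d(f(y),g(y))<\alpha(f(y))$ for all $y$. A closed set $A\subs X$ is a \emph{Z-set} if $\id_X$ is approximated by maps whose images miss $A$. It is a \emph{strong Z-set} if the closures of the images can be made to miss $A$. A \emph{Z-embedding} is an embedding onto a Z-set. A set $D\subs X$ is \emph{homotopy dense} if some homotopy starting at $\id_X$ maps $X$ into $D$ at all positive times.

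\begin{fact}\label{dense}
Let $D$ be homotopy dense in an ANR $X$.
\begin{enumerate}
\item[(i)] $D$ is an ANR, and its inclusion in $X$ is a homotopy equivalence.
\item[(ii)] Closed subsets of $X$ disjoint from $D$ are Z-sets in $X$.
\item[(iii)] If $X$ is an $\ell_2$-manifold, then Z-sets of $X$ meet $D$ in Z-sets of $D$, and every Z-set of $D$ is strong.
\end{enumerate}
\end{fact}

The three parts of the next statement are due to Toru\'nczyk \cite{To}, to Henderson and Schori \cite{HS}, and to Anderson, Henderson and West \cite{AHW}.

\begin{fact}\label{hilbert}
\begin{enumerate}
\item[(i)] A Polish ANR $X$ is an $\ell_2$-manifold if every map $\omega\times\Q\to X$ is approximated by maps $g$ for which the family $(g[\{k\}\times\Q])_{k\in\omega}$ is discrete.
\item[(ii)] Homotopy equivalent $\ell_2$-manifolds are homeomorphic.
\item[(iii)] Removing countably many Z-sets from an $\ell_2$-manifold does not change its topological type.
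\end{enumerate}
\end{fact}

Let $\Emm_2$ be the class of absolute $F_{\sigma\delta}$ spaces. A space $X$ is \emph{$\Emm_2$-universal} if every map $f\colon Y\to X$ with $Y\in\Emm_2$ is approximated by Z-embeddings. It is \emph{strongly $\Emm_2$-universal} if these can be chosen to agree with $f$ on any given closed set on which $f$ is a Z-embedding. An ANR in $\Emm_2$ is \emph{$\Emm_2$-absorbing} if it is strongly $\Emm_2$-universal and is a countable union of strong Z-sets. The following comes from the theory of Bestvina and Mogilski \cite{BM}; see also \cite{BRZ,DMM}.

\begin{fact}\label{absorb}
\begin{enumerate}
\item[(i)] If all Z-sets of an ANR $X$ are strong and all nonempty open subspaces of $X$ are $\Emm_2$-universal, then $X$ is strongly $\Emm_2$-universal.
\item[(ii)] Homotopy equivalent $\Emm_2$-absorbing spaces are homeomorphic.
\item[(iii)] The space $U\times\Sigma^\omega$ is $\Emm_2$-absorbing.
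\end{enumerate}
\end{fact}

Finally, put $\cz=\{x\in[0,1]^\omega:\lim_i x_i=0\}$. The next fact is well known (cf.\ \cite{DMM}) and is also proved in the Appendix.

\begin{fact}\label{czero}
Every $Y\in\Emm_2$ has a closed embedding $\xi\colon Y\to\cz$ whose $0$-th coordinate vanishes identically.
\end{fact}

\section{Approximate selections}\label{selections}

In this section $E$ is a normed space. A function $F\colon A\to\Tree(E)$ is \emph{upper semicontinuous} if $\{a:F(a)\subs V\}$ is open for every open $V\subs E$. We shall prove:

\begin{tw}\label{select}
Let $A$ be a nonempty closed subset of a metric space $Z$, and let $F\colon A\to\Tree(E)$ be upper semicontinuous. Then there is a map $s\colon Z\setminus A\to E$ such that, for every $a\in A$,
$$\dist(s(z),F(a))\to0\quad\text{as } z\to a.$$
\end{tw}

The usual construction proceeds over the skeleta of a nerve and loses some control in each dimension. We use it only up to dimension two, a strategy which goes back to the asphericity arguments of \cite{KW}. All higher simplices are then filled inside contractible complexes, with one loss of control in total.

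Let $L$ be a compact connected polyhedron, $g\colon L\to E$ a map and $\eps>0$. Call a connected set $C\subs L$ \emph{small} if $\diam g[C]\loe\eps$. Let $\rho(x,y)$ be the least $m$ for which there are points $x=x_0,\dots,x_m=y$ such that any two consecutive ones lie in a small set. This is the path metric of a connected graph with vertex set $L$, and
$$\|g(x)-g(y)\|\loe\eps\rho(x,y).$$
Denote by $R(L,g,\eps)$ the simplicial complex whose simplices are the nonempty finite subsets of $L$ of $\rho$-diameter $\loe12$. It is given the weak topology.

The first half of the next proof is a bottleneck argument, familiar from the study of quasi-trees (cf.\ \cite{Ma}). The second half is Rips's argument for hyperbolic spaces (see \cite[III.$\Gamma$.3.23]{BH}).

\begin{lm}\label{rips}
If $L$ is simply connected and $\wid g[L]<\eps$, then $R(L,g,\eps)$ is contractible.
\end{lm}

\begin{proof}
Cover $g[L]$ by finitely many open sets $V_i$ of diameter $\loe\eps$, no three of which meet. The components of the sets $g^{-1}[V_i]$ are open, path connected and small. Let $\mathcal W$ be a finite cover of $L$ by such components. No point lies in three members of $\mathcal W$, so its nerve $\Gamma$ is a connected graph. As the members are path connected, every edge loop of $\Gamma$ is homotopic to the image of a loop in $L$ under a canonical map $L\to\Gamma$. Hence $\Gamma$ is a tree.

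For each $x\in L$ fix $W_x\in\mathcal W$ containing $x$. Let $\Gamma(x,y)$ be the set of vertices on the path in $\Gamma$ from $W_x$ to $W_y$. We claim that
\begin{equation}\label{bottle}
\rho(x,w)+\rho(w,y)\loe\rho(x,y)+3\quad\text{whenever } w\in W\in\Gamma(x,y).
\end{equation}
This is clear if $x=y$. Otherwise, let $C_1,\dots,C_m$ be small sets witnessing $\rho(x,y)=m$. Their union is connected, so the members of $\mathcal W$ which meet it span a subtree of $\Gamma$. This subtree contains $W_x$ and $W_y$, hence also $W$. Thus $W$ meets some $C_i$. Then $\rho(x,w)\loe i+1$ and $\rho(w,y)\loe m-i+2$, which gives \eqref{bottle}.

Next we show that, for all $a,b,c,d\in L$,
\begin{equation}\label{four}
\rho(a,b)+\rho(c,d)\loe\max\{\rho(a,c)+\rho(b,d),\ \rho(a,d)+\rho(b,c)\}+6.
\end{equation}
If $\Gamma(a,c)$ and $\Gamma(b,d)$ are disjoint, then an edge separates them, and its ends lie in both $\Gamma(a,d)$ and $\Gamma(b,c)$. By symmetry, we may therefore assume that some $W$ lies in $\Gamma(a,c)\cap\Gamma(b,d)$. Take $w\in W$. The left-hand side of \eqref{four} is at most $\rho(a,w)+\rho(w,c)+\rho(b,w)+\rho(w,d)$, and two applications of \eqref{bottle} finish the estimate.

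Write $R=R(L,g,\eps)$ and fix $o\in L$. It suffices to show that, for each finite $S\subs L$, the full subcomplex $R_S$ on $S$ is contractible in $R$. We use induction on $\sum_{y\in S}\rho(o,y)$. Let $x\in S$ be farthest from $o$. If $\rho(o,x)\loe6$, then $S$ is a simplex. Otherwise, choose $x'$ with $\rho(x,x')=6$ and $\rho(o,x')=\rho(o,x)-6$. If $y\in S$ and $\rho(x,y)\loe12$, then by \eqref{four}
\begin{align*}
\rho(x',y)+\rho(x,o)&\loe\max\{\rho(x',x)+\rho(y,o),\ \rho(x',o)+\rho(y,x)\}+6\\
&\loe\rho(x,o)+12.
\end{align*}
So adding $x'$ to a simplex of $R_S$ containing $x$ gives a simplex of $R$. Moving $x$ linearly to $x'$ therefore deforms $R_S$, within $R$, into $R_{S'}$, where $S'=(S\setminus\{x\})\cup\{x'\}$. The inductive hypothesis applies to $S'$.
\end{proof}

We shall use Dugundji's covers in the following form. Let $(O_v)$ be a locally finite cover of $Z\setminus A$ by nonempty open sets with $\diam O_v\loe\dist(O_v,A)$. Choose $z_v\in O_v$, put $\eta_v=\dist(z_v,A)$, and choose $a_v\in A$ with $d(z_v,a_v)\loe2\eta_v$. If $z\to a\in A$, then
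\begin{equation}\label{dug}
z_v\to a,\quad a_v\to a,\quad \eta_v\to0,\quad\text{uniformly over all $v$ with } z\in O_v.
\end{equation}

\begin{proof}[Proof of Theorem \ref{select}]
Let $N$ be the nerve of such a cover. For a simplex $\sigma$ of $N$, write $\sigma\to a$ to mean that $\max_{v\in\sigma}d(z_v,a)\to0$.

We first define a map $g$ from the $2$-skeleton of $N$ to $E$. On vertices, choose $g(v)\in F(a_v)$. Let $\sigma$ be a $k$-simplex, $k=1,2$, with $g$ already defined on $\partial\sigma$. Fix a vertex $v$ of $\sigma$. For each map $h\colon\sigma\to E$ extending $g|\partial\sigma$, put
$$\operatorname{cost}(h)=\inf_{b\in A}\Bigl(d(z_v,b)+\max_{x\in\sigma}\dist(h(x),F(b))\Bigr).$$
Let $g|\sigma$ be an extension whose cost exceeds the infimum of all costs by less than $\eta_v$. We claim that, for $a\in A$ and simplices of dimension $k\loe2$,
\begin{equation}\label{skel}
\max_{x\in\sigma}\dist(g(x),F(a))\to0\quad\text{as }\sigma\to a.
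\end{equation}
For $k=0$ this is upper semicontinuity. Assume it for $k-1$ and let $\eps>0$. Take the neighborhood $V$ of $F(a)$ given by Fact \ref{nbhd}. For $\sigma$ close to $a$ we have $g[\partial\sigma]\subs V$, so some extension maps $\sigma$ into $\bal(F(a),\eps)$. Its cost is at most $d(z_v,a)+\eps$. It follows that $\operatorname{cost}(g|\sigma)\to0$ as $\sigma\to a$. Hence there are points $b_\sigma\to a$ with $\max_{x\in\sigma}\dist(g(x),F(b_\sigma))\to0$, and upper semicontinuity gives \eqref{skel}.

Now let $\sigma$ be a simplex of any dimension, and let $L_\sigma$ be its $2$-skeleton. This polyhedron is simply connected. Put
$$\eps_\sigma=\wid g[L_\sigma]+\max_{v\in\sigma}\eta_v,\qquad R_\sigma=R(L_\sigma,\,g|L_\sigma,\,\eps_\sigma).$$
By Lemma \ref{rips}, $R_\sigma$ is contractible. If $\tau$ is a face of $\sigma$, then $L_\tau\subs L_\sigma$ and $\eps_\tau\loe\eps_\sigma$. Thus sets which are small for $\tau$ are small for $\sigma$, and $R_\tau$ is a subcomplex of $R_\sigma$. By induction over skeleta we obtain a map $\theta\colon|N|\to\bigcup_\sigma R_\sigma$ with $\theta[\sigma]\subs R_\sigma$ for all $\sigma$.

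Let $\hat g\colon\bigcup_\sigma R_\sigma\to E$ agree with $g$ on vertices and be affine on simplices. The vertices of a simplex of $R_\sigma$ go to a set of diameter $\loe12\eps_\sigma$. Therefore
$$\hat g\theta[\sigma]\subs\clbal(g[L_\sigma],12\eps_\sigma).$$
As $\sigma\to a$, the set $g[L_\sigma]$ eventually lies in any given neighborhood of $F(a)$, by \eqref{skel}. So $\eps_\sigma\to0$, by Fact \ref{nbhd}. In view of \eqref{dug}, the map $s=\hat g\theta\kappa$ is as required, where $\kappa\colon Z\setminus A\to|N|$ is a canonical map.
\end{proof}

\section{Approximation by cells}\label{cells}

The goal of this section is the following theorem. By Fact \ref{dense}\,(i), it implies the statement in the Introduction about copies of a fixed continuum.

\begin{tw}\label{anr}
The space $\Tree(U)$ is an ANR, and the map $x\mapsto\{x\}$ is a homotopy equivalence $U\to\Tree(U)$. For every nondegenerate $P\in\Tree(\Rn)$, the set
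$$\{h[P]:h\in\Ho,\ h[P]\subs U\}$$
is homotopy dense in $\Tree(U)$.
\end{tw}

We need the standard homeomorphisms which push a point along a segment. Fix a Lipschitz map $\chi\colon[0,\infty)\to[0,1]$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For $a,b\in\Rn$ and $\delta>0$, let $\pi_{a,b,\delta}\in\Ho$ be the time-one map of the equation
$$\dot u=\chi\bigl(\|u-a-t(b-a)\|/\delta\bigr)\,(b-a).$$
It depends continuously on $(a,b,\delta)$ and is the identity if $a=b$. It translates $\clbal(a,\delta)$ onto $\clbal(b,\delta)$, and it fixes every point outside the \emph{tube} $\bal([a,b],2\delta)$.

We drag a ball along a polygon through rapidly narrowing tubes, so that part of the ball stays behind at every vertex. Fix $\gamma\in(0,1/2]$ with $10\cdot4^{n-1}\gamma<\vol\Ball$. Let $p=(p_j)_{j\in\omega}$ be an eventually constant sequence in $\Rn$ and let $0<\delta\loe1$. Put
$$\delta_0=\delta,\qquad\delta_{j+1}=\gamma\delta_j^2,\qquad\pi_j=\pi_{p_{j-1},p_j,\delta_j}\quad(j\goe1).$$
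Almost all $\pi_j$ are the identity, so we can define $H_{p,\delta}\in\Ho$ by
$$H_{p,\delta}(u)=\cdots\pi_2\pi_1(p_0+\delta u).$$

\begin{lm}\label{thread}
Suppose that $\|p_j-p_{j-1}\|\loe\eta\loe1$ for all $j\goe1$. Then
$$d_H\bigl(H_{p,\delta}[\Ball],\{p_j:j\in\omega\}\bigr)\loe2\delta+\eta.$$
If $p_j=p_m$ for $j\goe m$, then $H_{p,\delta}(u)=p_m+\delta u$ for $\|u\|\loe\delta_m/\delta$.
\end{lm}

\begin{proof}
Since the $\delta_j$ decrease, $\pi_j\cdots\pi_1$ translates $\clbal(p_0,\delta_j)$ onto $\clbal(p_j,\delta_j)$. This proves the last assertion. It also shows that
$$\clbal(p_j,\delta_j)\subs\pi_j\cdots\pi_1[\clbal(p_0,\delta)].$$
The tube of $\pi_i$ has volume at most $5(4\delta_i)^{n-1}$. As $n\goe2$, the tubes with $i>j$ have total volume at most
$$10\cdot4^{n-1}\delta_{j+1}^{n-1}\loe10\cdot4^{n-1}\gamma\,\delta_j^n<\vol\clbal(p_j,\delta_j).$$
Hence some point of $\clbal(p_j,\delta_j)$ is fixed by all $\pi_i$ with $i>j$, and this point belongs to $H_{p,\delta}[\Ball]$. Conversely, the union of $\clbal(p_0,\delta)$ and all the tubes is invariant under each $\pi_i$, so it contains $H_{p,\delta}[\Ball]$.
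\end{proof}

\begin{prop}\label{cellprop}
Let $A$ be a nonempty closed subset of a separable metric space $Z$, and let $f\colon A\to\Tree(\Rn)$ be a map. There are maps $z\mapsto h_z\in\Ho$ and $\delta,r\colon Z\setminus A\to(0,1]$, all defined on $Z\setminus A$, such that
\begin{enumerate}
\item[(i)] $h_z[\Ball]\to f(a)$ in $\Con(\Rn)$ as $z\to a\in A$;
\item[(ii)] $h_z(u)=h_z(0)+\delta(z)u$ whenever $\|u\|\loe r(z)$.
\end{enumerate}
\end{prop}

\begin{proof}
We may assume that the metric of $Z$ is bounded by $1$. Apply Theorem \ref{select} to $f$ to get $s\colon Z\setminus A\to\Rn$. Take $O_v,z_v,a_v,\eta_v$ as in \eqref{dug}, with the cover so fine that $\diam s[O_v]\loe\eta_v$. The cover is countable, and we index it by an initial segment of $\omega$. Choose maps $\lambda_v\colon Z\setminus A\to[0,1]$ vanishing outside $O_v$, with $\max_v\lambda_v(z)=1$ for every $z$.

For each $v$ choose points $q_0,\dots,q_{m_v}$, with steps of length $\loe\eta_v$, as follows. They start at $s(z_v)$, follow a shortest segment to $f(a_v)$, and then remain in $f(a_v)$ and run through an $\eta_v$-dense subset of it. This is possible because $f(a_v)$ is a continuum. Let $w_v\colon[0,m_v]\to\Rn$ be the piecewise linear path with $w_v(j)=q_j$. The Hausdorff distance from its image to $f(a_v)$ is at most $\dist(s(z_v),f(a_v))+\eta_v$.

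For $z\in Z\setminus A$, define the $v$-th \emph{block} to be the finite sequence
$$s(z)-s(z_v)+w_v\bigl(\min\{j,\ 2m_v-j,\ m_v\lambda_v(z)\}\bigr),\qquad j=0,\dots,2m_v.$$
It begins and ends at $s(z)$, and it is constant if $\lambda_v(z)=0$. Let $p(z)$ be the concatenation of the blocks in the order of their indices. If there are only finitely many blocks, continue by the constant $s(z)$. Each term $p_j(z)$ is continuous in $z$. By local finiteness, every point has a neighborhood on which $p_j(z)=s(z)$ for all $j$ beyond a fixed index. Hence
$$h_z=H_{p(z),\delta(z)},\qquad\text{where }\delta(z)=\dist(z,A),$$
is continuous in $z$. The last assertion of Lemma \ref{thread} gives a map $r$ satisfying (ii).

Let $z\to a\in A$, and consider the indices $v$ with $\lambda_v(z)>0$. By \eqref{dug}, uniformly in these $v$,
$$f(a_v)\to f(a),\qquad\dist(s(z_v),f(a))\to0,\qquad s(z)-s(z_v)\to0.$$
So all terms of $p(z)$ approach $f(a)$, and the steps of $p(z)$ tend to $0$. A block with $\lambda_v(z)=1$ contains the translates of all the points $q_j$. Therefore $\{p_j(z):j\in\omega\}\to f(a)$, and (i) follows from Lemma \ref{thread}.
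\end{proof}

To return from cells to thin continua, we spread a continuum over the cell.

\begin{lm}\label{spread}
Let $O\subs\Rn$ be bounded, open and connected. Let $P\subs\cl O$ be a compact set with $P\cap O$ infinite. There is a path $(\psi_\tau)_{\tau\goe0}$ in $\Ho$ such that each $\psi_\tau$ is the identity outside $O$ and $\psi_\tau[P]\to\cl O$ as $\tau\to\infty$.
\end{lm}

\begin{proof}
Let $q_1,q_2,\dots$ be distinct points forming a dense subset of $O$, and let $\psi_0=\id$. Suppose that $\psi_k[P]$ contains $q_1,\dots,q_k$. The open set $O'=O\setminus\{q_1,\dots,q_k\}$ is connected and contains a point $q$ of $\psi_k[P]$. Pushing along a polygon in $O'$ gives an isotopy, supported in $O'$, from the identity to a homeomorphism taking $q$ to $q_{k+1}$. Compose it with $\psi_k$ to define $\psi_\tau$ for $k\loe\tau\loe k+1$. Then $q_1,\dots,q_k\in\psi_\tau[P]\subs\cl O$ for all $\tau\goe k$.
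\end{proof}

\begin{proof}[Proof of Theorem \ref{anr}]
We may assume that $P$ lies in the interior $O$ of $\Ball$. Take $\psi_\tau$ from Lemma \ref{spread}. In the situation of Proposition \ref{cellprop}, choose a map $\tau\colon Z\setminus A\to[0,\infty)$ so large that
$$\bar f(z)=h_z\psi_{\tau(z)}[P]\quad\text{satisfies}\quad d_H(\bar f(z),h_z[\Ball])<\dist(z,A).$$
Then $\bar f$ extends $f$ continuously over $Z$. Thus $\Tree(\Rn)$ is an absolute extensor for separable metric spaces, hence an absolute retract. Its open subset $\Tree(U)$ is an ANR.

Now take $Z=\Tree(\Rn)\times[0,1]$, $A=\Tree(\Rn)\times\{0\}$ and $f(K,0)=K$. Choose a map $t\colon\Tree(U)\to(0,1]$ such that
$$d_H(h_{(K,t')}[\Ball],K)<\dist(K,\Rn\setminus U)\quad\text{for }0<t'\loe t(K).$$
All these cells lie in $U$. So the homotopy $(K,\lambda)\mapsto\bar f(K,\lambda t(K))$ stays in $\Tree(U)$ and proves the assertion on homotopy density.

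Finally, write $z=(K,t(K))$ and $c(K)=h_z(0)\in U$. The sets $h_z\bigl[\lambda\psi_{\tau(z)}[P]\bigr]$, with $\lambda$ decreasing from $1$ to $0$, continue the above homotopy to the map $K\mapsto\{c(K)\}$. For $x\in U$ we have $\|c(\{x\})-x\|<\dist(x,\Rn\setminus U)$, so $x\mapsto c(\{x\})$ is linearly homotopic to $\id_U$. Hence $c$ is a homotopy inverse of $x\mapsto\{x\}$.
\end{proof}

\section{Tagged arcs}

We now adapt the tags of \cite{KS} to arcs. The tag is placed in a round ball inside the approximating cell. Coding a null sequence by oscillations of a continuum is a familiar device for $F_{\sigma\delta}$ hyperspaces; cf.\ \cite{C2,GvM}.

For $x\in[0,1]^\omega$, define $\phi_x\colon(0,1]\to[0,1/2]$ as follows. It vanishes on $[1/2,1]$. On $[2^{-i-2},2^{-i-1}]$ it is the tent function which vanishes at both ends and equals $x_i/2$ at the midpoint. Put
\begin{gather*}
T(x)=[0,e_2/2]\cup\{te_1+\phi_x(t)e_2:0<t\loe1\},\\
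W(x)=T(x)\cup[-e_1,-e_1/2].
\end{gather*}
The set $T(x)$ is a continuum. It depends continuously on $x$, because all tents of large index are close to the segment $[0,e_2/2]$. If $x\in\cz$, then $T(x)$ is an arc from $e_2/2$ to $e_1$. If $x\notin\cz$, then $T(x)$ is not locally connected at the point $(\limsup_i x_i)e_2/2$. The set $W(x)$ lies in $\Ball$ and meets the unit sphere only at $\pm e_1$.

We say that an arc $J$ \emph{carries the tag} $x\in\cz$ if there are $c\in\Rn$ and $b>0$ such that
$$J\cap\clbal(c,b)=c+bW(x)$$
and the end points of $J$ are $c+be_2/2$ and $c-be_1/2$.

\begin{lm}\label{read}
An arc carries at most one tag.
\end{lm}

\begin{proof}
At the first of these end points $J$ begins with a segment parallel to $e_2$, and at the second with a segment parallel to $e_1$. So $J$ determines which is which. The maximal segment in $J$ issuing from the first one is $c+b[0,e_2/2]$. This determines $c$ and $b$, hence $W(x)$, hence $x$.
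\end{proof}

\begin{prop}\label{tag}
Let $\Yu$ be a subspace of $\Tree(\Rn)$ and $\beta\colon\Yu\to(0,1]$ a map. There are maps $\Phi_k\colon\Yu\times\cz\to\Arc(\Rn)$, $k\in\omega$, with the following properties:
\begin{enumerate}
\item[(i)] $d_H(\Phi_k(K,x),K)<4\beta(K)$;
\item[(ii)] $\Phi_k(K,x)$ carries the tag $x$;
\item[(iii)] if $\Phi_{k_i}(K_i,x^i)\to J\in\Yu$, then the sequence $(k_i)$ is bounded;
\item[(iv)] if moreover $J$ is a dendrite, then a subsequence of $(x^i)$ converges in $\cz$.
\end{enumerate}
\end{prop}

\begin{proof}
Apply Proposition \ref{cellprop} to $\Tree(\Rn)\times[0,1]$, as in the preceding proof, and choose the second coordinate small. We obtain $h_K\in\Ho$ and $\delta,r>0$, depending continuously on $K\in\Yu$, such that
$$d_H(h_K[\Ball],K)<\beta(K),\qquad h_K(u)=c(K)+\delta u\quad\text{for }\|u\|\loe r.$$
Write $\beta=\beta(K)$ and $c=c(K)$. Decreasing $r$, we may assume that $r<1$ and $\delta r<\beta$.

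Let $\mu$ be the radial homeomorphism about $0$ which takes the radii $0,1,2$ to $0,r,1$. Let $\nu$ be the radial homeomorphism about $c$ which takes the radii $0,\delta r,2\beta$ to $0,\beta,2\beta$. In both cases we interpolate linearly and use slope $1$ beyond the last radius. Then $G_K=\nu h_K\mu$ is continuous in $K$. Since $\nu$ moves points by less than $\beta$,
$$d_H(G_K[2\Ball],K)<2\beta,\qquad G_K(u)=c+\beta u\quad\text{for }u\in\Ball.$$

Let $O=\{u:1<\|u\|<2\}$. Fix an arc $P$ from $e_1$ to $-e_1$ whose other points lie in $O$, and take $\psi_\tau$ from Lemma \ref{spread}. For each $k$ choose a map $\tau_k\colon\Yu\to[0,\infty)$ such that
\begin{equation}\label{shell}
d_H\bigl(G_K\psi_{\tau_k(K)}[P],\ G_K[\cl O]\bigr)<2^{-k}\beta(K).
\end{equation}
Define
$$\Phi_k(K,x)=G_K\bigl[W(x)\cup\psi_{\tau_k(K)}[P]\bigr].$$
This is an arc which depends continuously on $(K,x)$ and satisfies (ii). It lies in $G_K[2\Ball]=\clbal(c,\beta)\cup G_K[\cl O]$. The boundary sphere of $\clbal(c,\beta)$ is contained in $G_K[\cl O]$. So by \eqref{shell} the arc is $2\beta$-dense in $G_K[2\Ball]$, and (i) follows.

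For the remaining assertions we follow the end of the proof of \cite[Theorem 6.2]{KS}. Suppose that $\Phi_{k_i}(K_i,x^i)\to J\in\Yu$. If $\beta(K_i)\to0$ along a subsequence, then $K_i\to J$ along it by (i). This would give $\beta(J)=0$, which is impossible. The points $c(K_i)$ lie on the converging arcs, so they are bounded. Hence every subsequence has a further subsequence along which
$$\beta(K_i)\to b>0,\qquad c(K_i)\to c_*,\qquad x^i\to x\in[0,1]^\omega.$$
If $k_i\to\infty$ along it, then by \eqref{shell} the set $J$ contains the sphere of radius $b$ about $c_*$. Thus $J$ contains a circle, although it is tree-like. This proves (iii).

In any case, $J$ contains $c_*+bT(x)$. Subcontinua of a dendrite are locally connected. So if $J$ is a dendrite, then $x\in\cz$, which proves (iv).
\end{proof}

\section{Topological types of the hyperspaces}

We are ready for the main result.

\begin{tw}\label{main}
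Let $U$ be a nonempty open subset of\/ $\Rn$, $n\goe2$.
\begin{enumerate}
\item[(i)] The spaces $\Psa(U)$, $\Ch(U)$ and $\Tree(U)$ are homeomorphic to $U\times\ell_2$.
\item[(ii)] The spaces $\Arc(U)$ and $\Den(U)$ are homeomorphic to $U\times\Sigma^\omega$.
\end{enumerate}
In particular, $\Psa(\Rn)\approx\ell_2$ and $\Arc(\Rn)\approx\Sigma^\omega$.
\end{tw}

Each of the five spaces contains all images in $U$, under homeomorphisms of $\Rn$, of a segment or of a planar pseudo-arc. By Theorem \ref{anr}, each is homotopy dense in $\Tree(U)$. So each is an ANR with the homotopy type of $U$. Two lemmas supply the general position properties that remain to be checked.

\begin{lm}\label{manifold}
The space $\Tree(U)$ is an $\ell_2$-manifold.
\end{lm}

\begin{proof}
It is a Polish ANR, so we verify the condition of Fact \ref{hilbert}\,(i). Let maps $f\colon\omega\times\Q\to\Tree(U)$ and $\alpha\colon\Tree(U)\to(0,1)$ be given. Apply Proposition \ref{tag} with $\Yu=\Tree(U)$ and
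$$\beta(K)=\tfrac14\min\{\alpha(K),\ \dist(K,\Rn\setminus U)\}.$$
Choose distinct points $y^k\in\cz$ and put $g(k,q)=\Phi_k(f(k,q),y^k)$. Then $g$ maps into $\Tree(U)$ and is $\alpha$-close to $f$. The compact sets $g[\{k\}\times\Q]$ are pairwise disjoint by Lemma \ref{read}. They form a locally finite family by Proposition \ref{tag}\,(iii). Hence the family is discrete.
\end{proof}

\begin{lm}\label{universal}
Let $\Ef$ be $\Arc(\Rn)$ or $\Den(\Rn)$. Every nonempty open subspace $\Yu$ of $\Ef$ is $\Emm_2$-universal.
\end{lm}

\begin{proof}
Let $Y\in\Emm_2$, and let maps $f\colon Y\to\Yu$ and $\alpha\colon\Yu\to(0,1)$ be given. Apply Proposition \ref{tag} with
$$\beta(K)=\tfrac14\min\{\alpha(K),\ \dist_{d_H}(K,\Ef\setminus\Yu)\}.$$
Then $\Phi_0$ takes values in $\Yu$. With $\xi$ from Fact \ref{czero}, define
$$g(y)=\Phi_0(f(y),\xi(y)).$$
This map is $\alpha$-close to $f$, and it is one-to-one by Lemma \ref{read}.

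Suppose that $g(y_i)$ converges in $\Yu$. By Proposition \ref{tag}\,(iv), a subsequence of $(\xi(y_i))$ converges in $\cz$. Since $\xi$ is a closed embedding, a subsequence of $(y_i)$ converges in $Y$. Thus $g$ is a closed embedding.

Finally, let $x^*=(1,0,0,\dots)\in\cz\setminus\xi[Y]$. Repeating the construction for arbitrary $\alpha$, we approximate $\id_\Yu$ by maps of the form $K\mapsto\Phi_0(K,x^*)$. Their values carry the tag $x^*$, so they avoid $g[Y]$ by Lemma \ref{read}. Hence $g[Y]$ is a Z-set in $\Yu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(i) The $\ell_2$-manifolds $\Tree(U)$ and $U\times\ell_2$ are homotopy equivalent, hence homeomorphic. The sets $\Psa(U)$ and $\Ch(U)$ are homotopy dense and $G_\delta$ in $\Tree(U)$. By Fact \ref{dense}\,(ii), their complements are countable unions of Z-sets. Now apply Fact \ref{hilbert}\,(iii).

(ii) Let $X$ be $\Arc(U)$ or $\Den(U)$. It is an ANR in $\Emm_2$, and all its Z-sets are strong by Lemma \ref{manifold} and Fact \ref{dense}\,(iii). By Lemma \ref{universal} and Fact \ref{absorb}\,(i), it is strongly $\Emm_2$-universal. The countably many closed subsets
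$$\{K\in\Tree(U)\cap\Zet_{k,m}:\diam K\goe2^{1-k}\},\qquad k,m\in\omega,$$
of $\Tree(U)$ cover $X$. They contain no pseudo-arc, because an indecomposable continuum is not a finite union of proper subcontinua. By Fact \ref{dense}\,(ii) and (iii), they meet $X$ in strong Z-sets of $X$. Thus $X$ is $\Emm_2$-absorbing, and $X\approx U\times\Sigma^\omega$ by Fact \ref{absorb}\,(ii) and (iii).

The last assertion follows from Facts \ref{hilbert}\,(ii) and \ref{absorb}\,(ii), since $\Rn$ is contractible.
\end{proof}

\section{Cell-like maps with one-dimensional fibers}

By Case and Chamberlin \cite{CC}, the tree-like continua are exactly the cell-like continua of dimension at most one. So the following consequence of Theorem \ref{select} concerns all cell-like maps of compacta with fibers of dimension at most one.

\begin{tw}\label{celllike}
Let $f\colon X\to Y$ be a surjective map of compact metric spaces whose fibers are tree-like continua. Then $\dim Y\loe\dim X$. If $X$ is an ANR, then so is $Y$.
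\end{tw}

\begin{proof}
Embed $X$ in a normed space $E$. The function $y\mapsto f^{-1}(y)$ is upper semicontinuous.

Suppose that $\dim X=m<\infty$, and let $\eps>0$. Choose $\delta\in(0,\eps)$ such that $d(f(x),f(x'))<\eps$ whenever $x,x'\in X$ and $\|x-x'\|<3\delta$. Cover $X$ by finitely many open sets $G_i\subs E$ of diameter $<\delta$, no $m+2$ of which meet. Apply Theorem \ref{select} with $Z=Y\times[0,1]$, $A=Y\times\{0\}$ and $F(y,0)=f^{-1}(y)$. By compactness of $Y$, for small $t>0$ the map $s_t=s(\cdot,t)$ has two properties. First, it sends $Y$ into $\bigcup_iG_i$. Second, for each $y\in Y$ there is $x\in X$ with
$$\|s_t(y)-x\|<\delta\quad\text{and}\quad d(f(x),y)<\delta.$$
The sets $s_t^{-1}[G_i]$ then form an open cover of $Y$ of mesh $\loe3\eps$, in which no $m+2$ members meet. Hence $\dim Y\loe m$.

Suppose now that $r\colon V\to X$ is a retraction of an open neighborhood of $X$ in $E$. Let $A$ be a nonempty closed subset of a metric space $Z$, and let $\phi\colon A\to Y$ be a map. Take $s$ from Theorem \ref{select} for $F(a)=f^{-1}(\phi(a))$. Then $A\cup s^{-1}[V]$ is a neighborhood of $A$. As $z\to a\in A$, the point $s(z)$ approaches the compact set $F(a)$, so $frs(z)\to\phi(a)$. Thus $frs$ extends $\phi$ over this neighborhood, and $Y$ is an ANR.
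\end{proof}

The bound on the dimension of the fibers is sharp. Indeed, by Dydak and Walsh \cite{DW}, some two-dimensional compactum has an infinite-dimensional cell-like image. For the same reason, Theorem \ref{select} fails for two-dimensional cell-like values.

\section{Open problems}

The third hyperspace on Nadler's list needs a different approach. The fibers of the Hopf map show that Theorem \ref{select} has no analogue for circles.

\begin{question}
Is the hyperspace of simple closed curves in $\Rn$ an ANR? Is it homeomorphic to $\Sigma^\omega$?
\end{question}

In \S\ref{cells} we used the affine structure of $\Rn$, whereas Cauty's theorems hold for all surfaces.

\begin{question}
Does Theorem \ref{main} remain true when $U$ is replaced by an arbitrary topological manifold of dimension at least three?
\end{question}

\begin{question}
For which $n$ is the hyperspace of all cell-like continua in $\Rn$ an ANR?
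\end{question}

\section{Appendix}

We include the short proofs of two standard facts from \S1.

\begin{proof}[Proof of Fact \ref{nbhd}]
Cover $K$ by finitely many open sets $V_i$ of diameter $<\eps/3$ whose nerve is a tree. Since $K$ is connected, the nerve remains a tree when we discard the sets missing $K$. Let $V$ be the union of the remaining sets. The assertion about width is clear.

Choose $p_i\in V_i\cap K$ and a partition of unity $(\kappa_i)$ on $V$ subordinate to $(V_i)$. The map $x\mapsto\sum_i\kappa_i(x)p_i$ factors through a map of the nerve into $\bal(K,\eps)$, so it is null-homotopic there. It moves points by less than $\eps/3$. Hence it is linearly homotopic to the inclusion within $\bal(K,\eps)$.
\end{proof}

\begin{proof}[Proof of Fact \ref{czero}]
We may assume that $Y$ is a nonempty subset of $[0,1]^\omega$, and that the cube has a metric bounded by $1$. Write $Y=\bigcap_k\bigcup_mF_{k,m}$, where the $F_{k,m}$ are nonempty, closed and increasing in $m$. Choose maps $\theta_j\colon[0,1]\to[0,1]$ equal to $1$ on $[2^{-j-1},2^{-j}]$ and vanishing outside $(2^{-j-2},2^{-j+1})$. For $q\in[0,1]^\omega$, let $\xi(q)$ consist of a zero followed by the numbers
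$$2^{-i}q_i\quad(i\in\omega),\qquad2^{-k}\theta_j(\dist(q,F_{k,m}))\quad(k,m,j\in\omega),$$
listed in a fixed order. Then $\xi$ embeds the cube into itself.

If $q\in Y$, then for each $k$ only finitely many numbers of the second kind are nonzero, so $\xi(q)\in\cz$. If $q\notin\bigcup_mF_{k,m}$ for some $k$, then infinitely many of them equal $2^{-k}$. Hence $\xi^{-1}[\cz]=Y$, and $\xi[Y]$ is closed in $\cz$.
\end{proof}

\end{document}
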